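\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\e{{\rm e}}
\def\Id{{\rm Id}}
\def\tp{{\rm top}}
\def\phi{\varphi}
\def\d{\partial}
\def\W{{\mathcal W}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{frontmatter}

\title{Hagedorn wave packets characterise the Wigner transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietert, Keller and Troppmann showed that the Wigner function of a generalised Hagedorn wave packet is again such a wave packet. We determine for which states and for which transforms this holds. A cross-Wigner function is a wave packet exactly when two integers attached to the states add up to at most the dimension of phase space. A continuous sesquilinear transform that sends every wave packet to a wave packet in phase space is a multiple of a shifted metaplectic Wigner distribution, or has finite rank in one argument. Neither covariance nor unitarity is assumed. In particular, the only real transform with this invariance and with infinite-dimensional range is the Wigner transform, up to a constant and an affine change of coordinates.
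\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Hagedorn wave packets extend the Hermite functions to arbitrary Gaussian ground states. They are obtained by applying commuting raising operators to a Gaussian $\phi_0$,
\[
\phi_k=\tfrac{1}{\sqrt{k!}}(A^\dagger)^k\phi_0,\qquad k\in\N^d,
\]
and are thus products of $\phi_0$ with special polynomials; see \cite{H98,LT14}. They serve as moving bases in semiclassical quantum dynamics \cite{FGL09}. Non-selfadjoint evolution problems lead to generalised wave packets, whose raising operators are no longer tied to the ground state; see \cite{DKT17,LST18}.

The main theorem of Dietert, Keller and Troppmann \cite{DKT17} says that the Wigner function of two generalised wave packets with common parameters is a generalised wave packet on $\R^{2d}$. It explains the factorisation found in \cite{LT14}, and this invariance has been used for the construction of quasimodes in \cite{Ar20}. The purpose of the present paper is to turn the theorem into a classification. We ask which states have a wave packet as their Wigner function, and which transforms can take the place of Wigner's.

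Sufficient conditions are well understood. Ohsawa \cite{Oh19} identified the standard wave packets with shifted metaplectic images of Hermite functions, and packets with different Gaussians have been related to each other in \cite{VZ24}. From the metaplectic point of view, the invariance readily extends to packets with different parameters and to the metaplectic Wigner distributions of Cordero and Rodino \cite{CR22}.

The converse results known to us start from covariance or from unitarity. Dias and Prata \cite{DP17} characterise the Wigner transform by its covariance under shifts and symplectic maps. Gr\"ochenig and Shafkulovska \cite{GS25} prove that a bilinear map which intertwines all phase space shifts is metaplectic, and Giacchi \cite{Gi26} characterises the oscillator semigroup by a complexified intertwining relation. Unitary operators that preserve Gaussian states, or the degree of the polynomial prefactor, are treated in \cite{Pa11,CMG20,CM22}.

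Our main result, Theorem~\ref{thm:transforms}, needs no hypothesis of this kind. Let $\cR$ be any continuous sesquilinear map from Schwartz functions on $\R^d$ to tempered distributions on $\R^m$, and suppose only that $\cR(\phi,\phi)$ is a generalised wave packet whenever $\phi$ is one. Then, apart from three degenerate forms that have finite rank in one argument,
\[
\cR(f,g)=U(\overline f\otimes g\otimes\Phi)
\]
with a shifted metaplectic operator $U$ and a fixed wave packet $\Phi$. For $m=2d$, so that $\Phi$ is a constant, and real-valued $\cR(f,f)$, only the Wigner transform in affine coordinates remains (Corollary~\ref{cor:wigner}).

For the states, Theorem~\ref{thm:states} gives a necessary and sufficient condition in terms of an additive invariant. The converse of the theorem in \cite{DKT17} turns out to be true for the Wigner function of a single state. For cross-Wigner functions it is true if $d=1$ and false for every $d\ge2$. Finally, for injective transforms, Theorem~\ref{thm:complex} settles the corresponding questions for Hagedorn's standard wave packets and for packets with arbitrary complex raising operators.

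\subsection{Outline}
Chapter 2 recalls the wave packets and their Bargmann representation. In Chapter 3 we derive a normal form for the polynomial prefactor, introduce the additive invariant, and describe holomorphic families of polynomials times Gaussians. Chapter 4 contains the classification theorems, and Chapter 5 applies them to examples. Two longer proofs are placed in the appendices.

\section{Generalised Hagedorn wave packets}\label{sec:Hag}

\subsection{Lagrangian frames and Gaussian unitaries}
We set the semiclassical parameter equal to one, which amounts to a dilation. Phase space points are written as $\zeta=(q,p)\in\R^{2n}$, and $\widehat\zeta=(\widehat q,\widehat p)$ collects the position and momentum operators. Let
\[
\Omega=\begin{pmatrix}0&-\Id\\ \Id&0\end{pmatrix},\qquad
R=\begin{pmatrix}\Id&0\\0&-\Id\end{pmatrix},\qquad
T_\zeta f(x)=\e^{ip^T(x-q/2)}f(x-q).
\]
A matrix $Z=(Z_q;Z_p)\in\C^{2n\times n}$ is a \emph{normalised Lagrangian frame} if $Z^T\Omega Z=0$ and $\frac i2Z^*\Omega Z=\Id$. For two such frames and $k\in\N^n$ one sets, as in \cite{DKT17},
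\begin{gather*}
\phi_0[Z](x)=\pi^{-n/4}\det(Z_q)^{-1/2}\e^{\frac i2x^TZ_pZ_q^{-1}x},\qquad
A^\dagger[Y]=\tfrac{i}{\sqrt2}Y^*\Omega\widehat\zeta,\\
\phi_k[Z,Y]=\tfrac1{\sqrt{k!}}(A^\dagger[Y])^k\phi_0[Z].
\end{gather*}

\begin{definition}[Wave packets]
The set $\cH_n$ of \emph{wave packets} consists of all complex multiples, including zero, of the functions $T_\zeta\phi_k[Z,Y]$. We put $\cH_0=\C$. Wave packets with $Y=Z$ are called \emph{standard}, and nonzero ones with $k=0$ are called \emph{Gaussians}. The set of all products of a polynomial and a Gaussian is denoted by $\cP_n$.
\end{definition}

The two conditions on $Y$ say precisely that the components of $A^\dagger[Y]$ and their adjoints $A_j$ satisfy
\begin{equation}\label{eq:ccr}
[A_i^\dagger,A_j^\dagger]=0,\qquad [A_i,A_j^\dagger]=\delta_{ij}.
\end{equation}
Any $r\le n$ operators that are linear in $\widehat\zeta$ and satisfy \eqref{eq:ccr} can be completed to $n$ such operators, by completing a symplectic basis.

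A \emph{Gaussian unitary} is an operator $cT_\zeta\widehat S$, where $|c|=1$ and $\widehat S$ is a metaplectic operator with real symplectic matrix $S$; see \cite[Ch.~4]{F89}. These operators form a group that acts on $\cS$, $L^2$ and $\cS'$. From $\widehat S^{-1}\widehat\zeta\,\widehat S=S\widehat\zeta$ one obtains, as in \cite{Oh19}, the first of the identities
\begin{equation}\label{eq:cov}
\widehat ST_\zeta\phi_k[Z,Y]=c\,T_{S\zeta}\phi_k[SZ,SY],\qquad
\overline{T_\zeta\phi_k[Z,Y]}=c'\,T_{R\zeta}\phi_k[R\overline Z,R\overline Y].
\end{equation}
The second follows from the definitions. The phases $c,c'$ do not depend on $k$. Hence wave packets, and also standard wave packets, are stable under Gaussian unitaries and complex conjugation. They are stable under tensor products too, since one can take direct sums of frames.

\subsection{Bargmann representation}
We identify tempered distributions with their Bargmann transforms. By \cite{B67}, this identifies $\cS'(\R^n)$ with the space of entire functions on $\C^n$ for which
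\begin{equation}\label{eq:growth}
|f(z)|\le C(1+|z|)^M\e^{|z|^2/2}
\end{equation}
with some $C,M$. We use the following standard facts; see \cite{F89}.

The operators $(\widehat q\mp i\widehat p)/\sqrt2$ become $z$ and $\d=\nabla_z$. Tensor products become products, and $\overline f$ becomes $f^*(z)=\overline{f(\overline z)}$. The shifts become
\[
D_af(z)=\e^{-|a|^2/2+a^Tz}f(z-\overline a),\qquad a\in\C^n.
\]
The Gaussians become the nonzero multiples of $\exp(\frac12z^TAz+b^Tz)$ with $A=A^T$ and operator norm $\|A\|<1$, and $\cP_n$ consists of their products with polynomials. We write $E_a(z)=\e^{a^Tz}$ for the coherent states.

The Gaussian unitaries act transitively on the Gaussians of norm one, and those that fix the constant $1$ are the unitary changes of the variable $z$. Thus every nonzero $f\in\cP_n$ is mapped to a polynomial by some Gaussian unitary, and this polynomial is unique up to a phase and a unitary change of variables. Following \cite{CMG20,CM22}, we call it the \emph{core} of $f$.

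\section{Analysis of the polynomial prefactor}

For a nonzero polynomial $p$ we denote by $p_\tp$ its homogeneous part of highest degree. For a complex symmetric matrix $N$ we put $\Delta_N=\frac12\d^TN\d$.

\subsection{Normal form}

\begin{lemma}[Normal form]\label{lem:normal}
A nonzero polynomial $p$ on $\C^n$ belongs to $\cH_n$ if and only if
\[
p=\e^{\Delta_N}p_\tp,\qquad p_\tp=c\prod_{j=1}^n(v_j^Tz)^{k_j},
\]
where $N=N^T$ and $V=(v_1,\dots,v_n)$ satisfy $V^*(\Id-N^*N)V=\Id$. In particular, $V$ is invertible and $\|N\|<1$. Standard wave packets correspond to $N=0$.
\end{lemma}

\begin{proof}
A wave packet is a polynomial exactly when its centre is the origin and its ground state is constant. Write $A_j^\dagger=v_j^Tz+w_j^T\d$ and $W=(w_1,\dots,w_n)$. Then \eqref{eq:ccr} means that $V^TW$ is symmetric and $V^*V-W^*W=\Id$. Equivalently, $W=NV$ with $N=N^T$ and $V^*(\Id-N^*N)V=\Id$. The assertion follows from
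\[
A_j^\dagger=v_j^T(z+N\d)=\e^{\Delta_N}(v_j^Tz)\e^{-\Delta_N}.
\]
In the standard case the $A_j$ annihilate the constants, that is, $W=0$.
\end{proof}

We will read off entries of $N$ from univariate Hermite polynomials.

\begin{lemma}[Transversal Hermite polynomial]\label{lem:transversal}
Let $\ell(z)=\xi^Tz$, $\ell(z_0)=0$ and $\ell(\eta)=1$. Let $\rho$ be a homogeneous polynomial of degree $j$, and $p=\e^{\Delta_N}(\ell^\kappa\rho)$. Then the coefficient of $t^j$ in $p(tz_0+x\eta)$ is
\[
\rho(z_0)\Big(x^\kappa+\tbinom\kappa2c\,x^{\kappa-2}+3\tbinom\kappa4c^2x^{\kappa-4}+\dots\Big),\qquad c=\xi^TN\xi .
\]
\end{lemma}

\begin{proof}
By the Leibniz rule, $p-(\e^{\Delta_N}\ell^\kappa)\rho$ is a sum of polynomials in $\ell$ times derivatives of $\rho$ of positive order. At $tz_0+x\eta$ we have $\ell=x$, so these terms have degree less than $j$ in $t$. The coefficient is therefore $\rho(z_0)\,\e^{c\d_x^2/2}x^\kappa$.
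\end{proof}

\subsection{Factorisation and the mode number}
Lemma~\ref{lem:normal} involves entries of $N$ that belong to variables on which $p$ does not depend. These entries can help to make the $v_j$ orthogonal. The following number counts how many variables are needed in total.

\begin{definition}[Mode number]
Let $f\in\cP_n$ be nonzero with core $p$. Suppose that $p_\tp=c\prod_{j=1}^r(v_j^Tz)^{k_j}$ with linearly independent $v_j$ and all $k_j\ge1$, and that $p$ is a polynomial in the forms $v_j^Tz$. After a unitary change of variables we regard $p$ as a polynomial on $\C^r$ and $V=(v_1,\dots,v_r)$ as an $r\times r$ matrix. A pair of $r\times r$ matrices $(N,H)$ is \emph{admissible} if $N$ is symmetric, $H$ is diagonal and positive definite, and
\[
p=\e^{\Delta_N}p_\tp,\qquad V^*(\Id-N^*N)V-H\ge0 .
\]
The \emph{mode number} of $f$ is
\[
\nu(f)=r+\min_{(N,H)\ \text{admissible}}\rank\big(V^*(\Id-N^*N)V-H\big).
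\]
If there is no admissible pair, and for all other nonzero $f\in\cS'(\R^n)$, we put $\nu(f)=\infty$.
\end{definition}

The $v_j$ are determined by $p_\tp$ up to order and scaling. Neither these choices nor a unitary change of variables affect $\nu$. Hence $\nu(Uf)=\nu(f)$ for Gaussian unitaries $U$. Clearly $\nu(\overline f)=\nu(f)$, and Gaussians have mode number zero.

\begin{proposition}[Additivity]\label{prop:nu}
Let $f\in\cS'(\R^n)$ and $g\in\cS'(\R^{n'})$ be nonzero.
\begin{enumerate}
\item $f\in\cH_n$ if and only if $\nu(f)\le n$.
\item $\nu(f\otimes g)=\nu(f)+\nu(g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f\in\cH_n$, with a core that depends on the first $r$ variables as above. Write the first $r$ columns of the symmetric matrix from Lemma~\ref{lem:normal} as $(N;C)$, where $C\in\C^{(n-r)\times r}$. Then $H=V^*(\Id-N^*N-C^*C)V$ is diagonal and positive definite. So $(N,H)$ is admissible and $\nu(f)\le r+\rank C\le n$.

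Conversely, if $\nu(f)\le n$, there are an admissible pair and $C\in\C^{(n-r)\times r}$ with $V^*(\Id-N^*N)V-H=V^*C^*CV$. Splitting $z=(z',z'')\in\C^r\times\C^{n-r}$, the operators
\[
A_j^\dagger=H_{jj}^{-1/2}\,v_j^T\big(z'+N\d_{z'}+C^T\d_{z''}\big),\qquad j=1,\dots,r,
\]
satisfy \eqref{eq:ccr}, and the core is a multiple of $\prod_j(A_j^\dagger)^{k_j}1$. Completing them to $n$ operators shows $f\in\cH_n$.

For the second part, $f\otimes g\in\cP_{n+n'}$ holds if and only if $f\in\cP_n$ and $g\in\cP_{n'}$, as one sees by freezing one group of Bargmann variables. The core is then the product $p_1(z')p_2(z'')$ of the two cores. By unique factorisation, it satisfies the assumptions of the definition if and only if both factors do, and in this case $V=V_1\oplus V_2$. Let $h_i=(p_i)_\tp$, and suppose that
\[
p_1p_2=\e^{\Delta_N}(h_1h_2),\qquad N=\begin{pmatrix}N_1&N_{12}\\N_{12}^T&N_2\end{pmatrix}.
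\]
The terms of highest degree in $z''$ give $p_1=\e^{\Delta_{N_1}}h_1$, and likewise $p_2=\e^{\Delta_{N_2}}h_2$. The terms of bidegree $(\deg h_1-1,\deg h_2-1)$ then give
\[
\nabla h_1(z')^TN_{12}\nabla h_2(z'')=0 .
\]
The values of $\nabla h_i$ span $\C^{r_i}$, so $N_{12}=0$. Thus the admissible pairs for $f\otimes g$ are exactly the direct sums of admissible pairs for $f$ and $g$, and the ranks add.
\end{proof}

\subsection{Holomorphic families}
The real subspace
\[
\Theta=\{(\overline a,a):a\in\C^d\}\subset\C^{2d}
\]
is the image of $\R^{2d}$ under a complex linear isomorphism. Hence a holomorphic function on a connected open set is zero if it vanishes on a nonempty open piece of $\Theta$. We use this identity principle throughout.

For $B\in\C^{m\times2d}$, let $\cE_B$ be the space of polynomials in $z\in\C^m$ whose coefficients are entire functions of $\omega\in\C^{2d}$ bounded by
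\begin{equation}\label{eq:EB}
C(1+|\omega|)^M\e^{(|\omega|^2-|B\omega|^2)/2}
\end{equation}
with some $C,M$. This space is stable under multiplication by polynomials. By Cauchy's estimate with radius $(1+|\omega|)^{-1}$, it is also stable under differentiation.

\begin{proposition}[Holomorphic families]\label{prop:kernel}
Let $K(\omega,z)$ be a nonzero entire function on $\C^{2d}\times\C^m$ that satisfies \eqref{eq:growth} in the joint variable. Suppose that $K(\theta,\cdot)\in\cP_m$ for all $\theta\in\Theta$. Then, after applying a fixed Gaussian unitary in the variable $z$,
\begin{equation}\label{eq:kernel}
K(\omega,z)=P(\omega,z)\,\e^{z^TB\omega},\qquad \|B\|\le1,\quad P\in\cE_B .
\end{equation}
\end{proposition}

The proof is given in \ref{app:kernel}. Like the proof of Hudson's theorem \cite{Hu74}, it exploits the growth of Bargmann transforms.

\section{Hagedorn wave packets in phase space}\label{sec:PhaseSpace}

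\subsection{Classification of the states}
The Wigner transform
\[
\W(f,g)(q,p)=(2\pi)^{-d}\int_{\R^d}\overline f(q+\tfrac y2)\,g(q-\tfrac y2)\,\e^{ip^Ty}\,dy
\]
is composed of a linear change of variables and a partial Fourier transform. Therefore
\begin{equation}\label{eq:W}
\W(f,g)=(2\pi)^{-d/2}\,\widehat S_\W(\overline f\otimes g)
\end{equation}
with a metaplectic operator $\widehat S_\W$, and this formula extends $\W$ to tempered distributions. The first part of the next theorem is the result of \cite{DKT17} with independent parameters, a direct consequence of \eqref{eq:cov}. The other two parts supply the converse.

\begin{thm}[States]\label{thm:states}\leavevmode
\begin{enumerate}
\item For all centres $\zeta_1,\zeta_2$ and normalised Lagrangian frames $Z_1,Y_1,Z_2,Y_2$,
\[
\W\big(T_{\zeta_1}\phi_k[Z_1,Y_1],T_{\zeta_2}\phi_l[Z_2,Y_2]\big)
=c\,(2\pi)^{-d/2}\,T_{\zeta}\phi_{(k,l)}[\mathcal Z,\mathcal Y],
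\]
where $c$ is a phase independent of $k,l$, $\zeta=\big(\frac12(\zeta_1+\zeta_2),\Omega(\zeta_1-\zeta_2)\big)$, and
\[
\mathcal Z=\begin{pmatrix}\frac12\overline{Z_1}&\frac12Z_2\\ \Omega\overline{Z_1}&-\Omega Z_2\end{pmatrix},\qquad
\mathcal Y=\begin{pmatrix}\frac12\overline{Y_1}&\frac12Y_2\\ \Omega\overline{Y_1}&-\Omega Y_2\end{pmatrix}.
\]
\item For nonzero $f,g\in\cS'(\R^d)$,
\[
\W(f,g)\in\cH_{2d}\iff\nu(f)+\nu(g)\le2d .
\]
In particular, $\W(f,f)\in\cH_{2d}$ if and only if $f\in\cH_d$.
\item For nonzero $f,g\in\cS'(\R^d)$, $\W(f,g)$ is a standard wave packet if and only if both $f$ and $g$ are.
\end{enumerate}
\end{thm}

\begin{proof}
With $X=(q,p)$ one computes
\[
\W(f,\widehat\zeta g)=(X-\tfrac i2\Omega\nabla_X)\W(f,g),\qquad
\W(\widehat\zeta f,g)=(X+\tfrac i2\Omega\nabla_X)\W(f,g).
\]
Hence $S_\W$ maps the point with components $R\zeta_1$ and $\zeta_2$ in the two factors to $(\frac12(\zeta_1+\zeta_2),\Omega(\zeta_1-\zeta_2))$, and the first part follows from \eqref{eq:cov}. By \eqref{eq:W} and Proposition~\ref{prop:nu}, $\nu(\W(f,g))=\nu(f)+\nu(g)$, which gives the second part. Finally, the core of $\overline f\otimes g$ is a product of powers of mutually orthogonal linear forms if and only if the cores of $f$ and $g$ are. By Lemma~\ref{lem:normal}, this is the third part.
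\end{proof}

\subsection{Classification of the transforms}
By a \emph{representation} we mean a map
\[
\cR:\cS(\R^d)\times\cS(\R^d)\to\cS'(\R^m)
\]
that is antilinear in the first argument, linear in the second, and separately weak-$*$ continuous. We call $\cR$ \emph{invariant} if
\[
\cR(\phi,\phi)\in\cH_m\qquad\text{for all }\phi\in\cH_d .
\]
By the Schwartz kernel theorem, see \cite[\S3]{GS25}, we have $\cR(f,g)=\cT(\overline f\otimes g)$ for an operator $\cT:\cS(\R^{2d})\to\cS'(\R^m)$ with a tempered kernel. The Bargmann transform of this kernel is
\[
K(\omega,z)=\cR(E_{\overline u},E_w)(z),\qquad\omega=(u,w)\in\C^{2d}.
\]
It determines $\cR$ and satisfies \eqref{eq:growth}. For polynomials $f,g$ we have $\cR(f,g)=f^*(\d_u)g(\d_w)K|_{\omega=0}$.

\begin{thm}[Transforms]\label{thm:transforms}
Let $d,m\ge1$, and let $\cR$ be a nonzero invariant representation. Then there is a Gaussian unitary $U$ on $L^2(\R^m)$ such that one of the following holds for all $f,g$:
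\begin{enumerate}
\item[(I)] $\cR(f,g)=U(\overline f\otimes g\otimes\Phi)$, where $m\ge2d$ and $\Phi\in\cH_{m-2d}$;
\item[(II)] $\cR(f,g)=U(g\otimes\Lambda\overline f)$;
\item[(III)] $\cR(f,g)=U(\overline f\otimes\Lambda g)$;
\item[(IV)] $\cR(f,g)=U\Lambda(\overline f\otimes g)$.
\end{enumerate}
Here $\Lambda$ is a continuous linear operator whose range lies in the span of finitely many Hermite functions. Conversely, every representation of the form (I) maps $\cH_d\times\cH_d$ into $\cH_m$.
\end{thm}

The proof tests $\cR$ only on coherent states and on shifted wave packets of degree three. Temperedness makes the matrix $B$ in \eqref{eq:kernel} a contraction. The reverse inequality will come from letting the raising operator of the test function approach a selfadjoint operator.

\begin{proof}
For $\theta=(\overline a,a)$ we have $K(\theta,\cdot)=\cR(E_a,E_a)\in\cH_m$. Composition with a Gaussian unitary preserves invariance, so by Proposition~\ref{prop:kernel} we may assume \eqref{eq:kernel}. Write $B\omega=B_1u+B_2w$. We will prove that for every unit vector $v\in\C^d$ with $\xi:=B_2v\ne0$,
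\begin{equation}\label{eq:claim}
|\xi|=1,\qquad \overline\xi^{\,T}\d_zP=0,\qquad v^T\d_wP=0 .
\end{equation}

Let us first deduce the theorem. If $B_2\ne0$, then \eqref{eq:claim} holds for a dense set of unit vectors, and hence for all. So $B_2$ is an isometry, and $\|B\|\le1$ forces $B_1^*B_2=0$. Choose unitary coordinates on $\C^m$ that include the components of $z''=B_2^Tz$. Then $K$ is the product of $\e^{w^Tz''}$, the kernel of the identity, with a function that depends neither on $w$ nor on $z''$. The same reasoning applies to $B_1$, because $(f,g)\mapsto\cR(\overline g,\overline f)$ is invariant and has the kernel $K(w,u,z)$.

If only $B_2$, only $B_1$, or neither of them is nonzero, we obtain (II), (III) or (IV), since $P$ is a polynomial in $z$. If both are nonzero, we obtain (I) with a polynomial $\Phi$. The wave packet $\phi=z_1\cdots z_d$ has $\nu(\phi)=d$, so Proposition~\ref{prop:nu} gives $2d+\nu(\Phi)\le m$, that is, $\Phi\in\cH_{m-2d}$. The converse follows from \eqref{eq:cov}.

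We now fix $v$ and prove \eqref{eq:claim}. Put
\[
\ell(z)=\xi^Tz,\qquad \ell'(z)=z^TB_1\overline v,\qquad \eta=\overline\xi/|\xi|^2,\qquad \d_\eta=\eta^T\d_z .
\]
Degrees and top parts always refer to the variable $z$.

\medskip\noindent\emph{Step 1: The operator $L=\overline v^T(\d_u-w)+\ell'(z)$ is injective on $\cE_B$.}
If $\ell'\ne0$, it raises the degree by one. If $\ell'=0$ and $LG=0$, then $G(u+\sigma\overline v,w,z)=\e^{\sigma\overline v^Tw}G(u,w,z)$ for all $\sigma\in\C$. For fixed $u,w,z$, the bound \eqref{eq:EB} gives
\begin{align*}
|G(u,w+\tau v,z)|&=\e^{-|\tau|^2+O(|\tau|)}\,|G(u+\overline\tau\,\overline v,w+\tau v,z)|\\
&\le\e^{-|\xi|^2|\tau|^2/2+O(|\tau|)}
\end{align*}
as $|\tau|\to\infty$. By Liouville's theorem, $G=0$.

\medskip\noindent\emph{Step 2: The test functions.}
Let $s=\deg P+3$ if $\ell'\ne0$, and $s=\deg P$ if $\ell'=0$. The parts of degree $s$ of $L^3P$ and $3LP$ are, in these two cases,
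\begin{equation}\label{eq:G}
(G,G')=\big((\ell')^3P_\tp,\,0\big)\qquad\text{and}\qquad(G,G')=\big(L^3P_\tp,\,3LP_\tp\big).
\end{equation}
By Step 1, $G\ne0$. Let $\ell^{\kappa-3}$, $\kappa\ge3$, be the highest power of $\ell$ that divides $G$. It also divides $G'$, since in the second case $L$ acts injectively on each coefficient. Choose $z_0\in\ker\ell$ such that $(G/\ell^{\kappa-3})(\cdot,z_0)$ is not identically zero, and call $\theta\in\Theta$ \emph{good} if this function does not vanish at $\theta$. The good points are open and dense in $\Theta$.

Fix a good point $\theta=(\overline a,a)$. The representation $D_{-B\theta}\cR(D_af,D_ag)$ is invariant. Since $D_aE_t=\e^{-|a|^2/2-a^*t}E_{t+a}$, its kernel is a nonzero multiple of $P^\theta(\omega,z)\e^{z^TB\omega}$, where
\begin{equation}\label{eq:Ptheta}
P^\theta(\omega,z)=\e^{-\theta^*(\Id-B^*B)\omega}\,P\big(\theta+\omega,z+\overline{B\theta}\big).
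\end{equation}
We apply it to
\[
\phi_\mu=(v^Tz)^3+3\mu\,v^Tz,\qquad|\mu|<1,
\]
which is a wave packet by Lemma~\ref{lem:normal} with $N=\mu\overline v\,\overline v^T$. For $\lambda\in\C$ define
\begin{gather*}
\Pi_\lambda(\tau,z)=(\d_\sigma^3+3\lambda\d_\sigma)\Big(P^\theta(\sigma\overline v,\tau v,z)\,\e^{\sigma\ell'(z)}\Big)\Big|_{\sigma=0},\\
q_\lambda=(\d_\tau+\ell)^3\Pi_\lambda\big|_{\tau=0},\qquad
r_\lambda=(\d_\tau+\ell)\Pi_\lambda\big|_{\tau=0}.
\end{gather*}
These are polynomials in $z$ that depend affinely on $\lambda$, and invariance says that
\[
p_\mu:=q_{\overline\mu}+3\mu\,r_{\overline\mu}\in\cH_m\qquad\text{for }|\mu|<1 .
\]
The degree of $\Pi_\lambda(\tau,\cdot)$ is at most $s$, and \eqref{eq:Ptheta} gives
\begin{equation}\label{eq:PiL}
\Pi_\lambda(0,z)=\big((L^3+3\lambda L)P\big)\big(\theta,z+\overline{B\theta}\big).
\end{equation}
The part of degree $s$ of this polynomial is
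\[
\pi_\lambda=G(\theta,\cdot)+\lambda G'(\theta,\cdot)=\ell^{\kappa-3}\rho_\lambda ,
\]
where $\gamma(\lambda):=\rho_\lambda(z_0)$ is affine and $\gamma(0)\ne0$. Thus $q_\lambda$ and $r_\lambda$ have degrees at most $s+3$ and $s+1$, and their parts of these degrees are $\ell^3\pi_\lambda$ and $\ell\pi_\lambda$. From now on we omit the value of $\mu$ with $\gamma(\overline\mu)=0$, if there is one. Lemma~\ref{lem:normal} then provides symmetric matrices $N_\mu$ with
\begin{equation}\label{eq:pmu}
q_{\overline\mu}+3\mu\,r_{\overline\mu}=\e^{\Delta_{N_\mu}}\big(\ell^3\pi_{\overline\mu}\big),\qquad\|N_\mu\|<1 .
\end{equation}

\medskip\noindent\emph{Step 3: $\kappa=3$ and $|\xi|=1$.}
Let $c_\mu=\xi^TN_\mu\xi$. We evaluate \eqref{eq:pmu} at $tz_0+x\eta$ and use Lemma~\ref{lem:transversal}. The coefficient of $t^{s+3-\kappa}x^{\kappa-2}$ gives
\begin{equation}\label{eq:c}
\tbinom\kappa2\,\gamma(\overline\mu)\,c_\mu=\alpha(\overline\mu)+3\mu\,\gamma(\overline\mu)
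\end{equation}
with an affine function $\alpha$. Suppose that $\kappa\ge4$. The coefficient of $t^{s+3-\kappa}x^{\kappa-4}$ shows that $\gamma(\overline\mu)c_\mu^2$ is a polynomial in $\mu,\overline\mu$ of degree at most one in $\mu$. By \eqref{eq:c}, the same then holds for $(\alpha(\overline\mu)+3\mu\gamma(\overline\mu))^2$. This is impossible, since $\gamma\ne0$ and the monomials $\mu^i\overline\mu^j$ are linearly independent on open sets.

Hence $\kappa=3$, and
\[
c_\mu=\mu+\frac{\alpha(\overline\mu)}{3\gamma(\overline\mu)},\qquad|c_\mu|\le|\xi|^2\le1 .
\]
The rational function $\alpha/(3\gamma)$ is therefore bounded in the unit disc, and equals a power series $\sum_ja_j\lambda^j$ there. Parseval's identity on the circles $|\mu|=r$, $r\to1$, yields
\[
1+\sum_{j\ge0}|a_j|^2\le|\xi|^4\le1 .
\]
So $|\xi|=1$, $\eta=\overline\xi$ and $c_\mu=\mu$. Since $\eta^*N_\mu\xi=\mu$, we also obtain
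\begin{equation}\label{eq:limit}
|N_\mu\xi-\mu\eta|^2=|N_\mu\xi|^2-|\mu|^2\le1-|\mu|^2 .
\end{equation}

\medskip\noindent\emph{Step 4: $\d_\eta P=0$.}
We compare the parts of degree $s+1$ in \eqref{eq:pmu}. The term $3\mu\ell\pi_{\overline\mu}$ occurs on both sides, so the part of this degree of $q_{\overline\mu}$ equals
\[
3\ell^2(N_\mu\xi)^T\nabla\pi_{\overline\mu}+\ell^3\Delta_{N_\mu}\pi_{\overline\mu}.
\]
It is thus of the form $3\ell^2\beta_{\overline\mu}$, with polynomials $\beta_\lambda$ that depend affinely on $\lambda$, and $\beta_{\overline\mu}=(N_\mu\xi)^T\nabla\pi_{\overline\mu}$ on $\ker\ell$. Letting $\mu$ tend to the unit circle and using \eqref{eq:limit}, we find
\[
\beta_{\overline\mu}=\mu\,\d_\eta\pi_0+\d_\eta G'(\theta,\cdot)\qquad\text{on }\ker\ell,\quad|\mu|=1 .
\]
The functions $1,\mu,\overline\mu$ are linearly independent on the circle. Hence $\d_\eta\pi_0=0$ on $\ker\ell$.

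Now $\ell^3\pi_0$ is the top part of the wave packet $p_0$, and $\pi_0(z_0)\ne0$. By Lemma~\ref{lem:normal}, $\pi_0$ is a multiple of $\prod_j\ell_j^{k_j}$, where $k_j\ge1$ and the linear forms $\ell,\ell_1,\ell_2,\dots$ are independent. The logarithmic derivative $\sum_jk_j\ell_j(\eta)/\ell_j$ vanishes on $\ker\ell$, where the $\ell_j$ are still independent. So all $\ell_j(\eta)$ are zero, and $\d_\eta\pi_0=0$ on all of $\C^m$.

This holds at every good point, and hence $\d_\eta G=0$. From \eqref{eq:G} we get $\d_\eta P_\tp=0$: in the first case because degrees in the direction $\eta$ add under multiplication, and in the second case by Step 1. Finally, at a good point $P^\theta(0,\cdot)$ is a wave packet with top part $P_\tp(\theta,\cdot)\ne0$. By Lemma~\ref{lem:normal} it has the form $\e^{\Delta_N}P_\tp(\theta,\cdot)$, and so it is annihilated by $\d_\eta$. The identity principle gives $\d_\eta P=0$.

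\medskip\noindent\emph{Step 5: $v^T\d_wP=0$.}
From $\|B\|\le1$ and $|B(0,v)|=1$ we get $B^*B(0,v)=(0,v)$. In particular, $\ell'(\eta)=0$. Together with Step 4, this shows that $\d_\eta$ annihilates $\Pi_\lambda(\tau,\cdot)$ and $\pi_\lambda$. We expand both sides of \eqref{eq:pmu} in powers of $\ell$, with coefficients that are annihilated by $\d_\eta$. With $\widetilde\pi=\e^{\Delta_{N_\mu}}\pi_{\overline\mu}$, the right hand side is
\[
\big(\ell+(N_\mu\xi)^T\nabla\big)^3\widetilde\pi=\ell^3\widetilde\pi+3\ell^2(N_\mu\xi)^T\nabla\widetilde\pi+\dots,
\]
while the left hand side is $\ell^3\Pi_{\overline\mu}(0,\cdot)+3\ell^2\d_\tau\Pi_{\overline\mu}(0,\cdot)+\dots$. Therefore
\[
\d_\tau\Pi_{\overline\mu}(0,\cdot)=(N_\mu\xi-\mu\eta)^T\nabla\Pi_{\overline\mu}(0,\cdot).
\]
By \eqref{eq:limit}, this tends to zero as $|\mu|\to1$. Being affine in $\overline\mu$, it vanishes for all $\mu$. At $\omega=(\sigma\overline v,\tau v)$ the exponential factor in \eqref{eq:Ptheta} does not depend on $\tau$. As in \eqref{eq:PiL}, we thus have
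\[
0=\d_\tau\Pi_0(0,z)=\big(L^3(v^T\d_wP)\big)\big(\theta,z+\overline{B\theta}\big)
\]
for all good $\theta$. The identity principle and Step 1 give $v^T\d_wP=0$. This completes the proof of \eqref{eq:claim}.
\end{proof}

\begin{remark}
The degenerate forms cannot be omitted. They are invariant, for example, if the range of $\Lambda$ is spanned by one wave packet. We do not list all $\Lambda$ for which they are invariant.

Applied to $\cR(f,g)=\overline{f(0)}\,Fg$, with $f(0)$ the value at $0\in\R^d$, the theorem also describes the continuous linear maps $F:\cS(\R^d)\to\cS'(\R^d)$ with $F\cH_d\subset\cH_d$. They have finite rank or are multiples of Gaussian unitaries.
\end{remark}

For $m=2d$, the form (I) describes the multiples of shifted metaplectic Wigner distributions. Moyal's identity and the intertwining of phase space shifts are thus consequences of invariance. Reality singles out the Wigner transform.

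\begin{cor}[Characterisation of the Wigner transform]\label{cor:wigner}
Let $m=2d$. Suppose that $\cR(f,f)$ is real for all $f$ and that the values of $\cR$ span an infinite-dimensional space. Then $\cR$ is invariant if and only if
\[
\cR(f,g)(\zeta)=c\,\W(f,g)(A\zeta+\zeta_0)
\]
with $c\in\R\setminus\{0\}$, $A\in{\rm GL}(2d,\R)$ and $\zeta_0\in\R^{2d}$.
\end{cor}

\begin{proof}
An affine change of coordinates is a multiple of a Gaussian unitary, so these representations are invariant. Conversely, let $\cR$ be invariant. Polarisation gives $\cR(g,f)=\overline{\cR(f,g)}$. In case (II) every map $\cR(\cdot,g)$ has finite rank while some map $\cR(f,\cdot)$ is injective, which contradicts this symmetry. Case (III) is excluded in the same way, and (IV) by assumption. By \eqref{eq:W}, $\cR=c\,T_\zeta\widehat S\,\W$ with $c\ne0$.

The Wigner transform has the same symmetry, and its values span a dense subspace of $L^2(\R^{2d})$. Hence $cT_\zeta\widehat S$ commutes with complex conjugation. Conjugation turns $T_\zeta\widehat S$ into a multiple of $T_{R\zeta}\widehat{RSR}$, so $R\zeta=\zeta$ and $RSR=S$. Thus $T_\zeta$ is a translation and $S$ is block diagonal, which makes $\widehat S$ a multiple of a linear change of variables. The remaining constant is real since $\cR(f,f)$ is.
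\end{proof}

\subsection{Standard and complex wave packets}
Two other classes suggest themselves. One is the smaller class of standard wave packets. The other arises by dropping the normalisation of the raising operators, which non-unitary evolution does not preserve. Let $\cC_n\supset\cH_n$ be the set of \emph{complex wave packets}
\[
c\,X_1^{k_1}\cdots X_n^{k_n}\phi_0 ,
\]
where $\phi_0$ is a Gaussian and the $X_j$ are commuting operators, affine in $\widehat\zeta$ with complex coefficients, such that $\phi_0,X_1\phi_0,\dots,X_n\phi_0$ are linearly independent. We call $\cR$ \emph{faithful} if $\cT$ is injective on $\cS(\R^{2d})$.

\begin{thm}[Standard and complex wave packets]\label{thm:complex}
Let $\cR$ be a faithful representation with $m=2d$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item[(a)] $\cR(\phi,\phi)\in\cC_{2d}$ for all standard wave packets $\phi$;
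\item[(b)] the kernel $K$ is the exponential of a polynomial of degree two;
\item[(c)] $\cR$ maps $\cC_d\times\cC_d$ into $\cC_{2d}$.
\end{enumerate}
\item $\cR(\phi,\phi)\in\cH_{2d}$ holds for all standard wave packets $\phi$ if and only if $\cT$ is a multiple of a Gaussian unitary. In this case $\cR$ maps pairs of standard wave packets to standard wave packets.
\end{enumerate}
\end{thm}

Up to constants and linear terms in the exponent, the kernels in (b) are those of the oscillator semigroup \cite{Ho88,Ho95}. The associated representations are studied in \cite{GRT26}. We prove the theorem in \ref{app:complex}. In contrast to Theorem~\ref{thm:transforms}, it does not cover representations that fail to be faithful.

\section{Examples}\label{sec:Examples}

\subsection{Cross-Wigner functions}
For $d=1$ the mode number only takes the values $0$, $1$ and $\infty$, because a $1\times1$ matrix is diagonal. By Theorem~\ref{thm:states}, a nonzero $\W(f,g)$ is then a wave packet if and only if $f$ and $g$ are.

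For $d\ge2$, let $f$ have the core $\prod_{j=1}^d(v_j^Tz)^2$, where $v_1,\dots,v_d$ is a basis that is not orthogonal. Since all exponents equal two, an admissible pair must have $N=0$. The matrix $V^*V-H$ is never zero, and it is singular if $H$ is the smallest eigenvalue of $V^*V$ times the identity. Hence
\[
d<\nu(f)<2d .
\]
So $f$ is not a wave packet, but $\W(f,g)$ is one for every Gaussian $g$. For $f=z_1^2(z_1+z_2)^2$ the mechanism is easy to see. With one more variable, $f$ is generated from $1$ by the operators
\[
z_1+\tfrac45\d_3,\qquad z_1+z_2+\tfrac54\d_3,
\]
which satisfy \eqref{eq:ccr} after normalisation.

\subsection{Cohen's class}
Consider $\cR(f,g)=\sigma*\W(f,g)$ with a nonzero $\sigma\in\cS'(\R^{2d})$; see \cite{Co66}. This representation is invariant if and only if the Fourier transform of $\sigma$ is
\[
\widehat\sigma=c\,\e^{iQ}
\]
with a real polynomial $Q$ of degree at most two.

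Indeed, such Fourier multipliers are multiples of Gaussian unitaries. Conversely, if $\cR$ is invariant, testing with one Gaussian shows that $\widehat\sigma$ is a polynomial times the exponential of a quadratic polynomial. So $\cR$ is faithful, which excludes (II)--(IV), and convolution with $\sigma$ is a multiple of a Gaussian unitary. It follows that $|\widehat\sigma|$ and the polynomial factor are constant.

Thus the Rihaczek and $\tau$-Wigner distributions are invariant, whereas the Born--Jordan distribution and all spectrograms are not. The Husimi function is a spectrogram that is faithful and has a Gaussian kernel. By Theorem~\ref{thm:complex}, it preserves complex wave packets, although it maps some standard wave packet outside $\cH_{2d}$.

\subsection{Packets centred at the origin}
It is essential for Theorem~\ref{thm:transforms} that $\cH_d$ contains the shifted packets. The functions $\phi_k[Z,Y]$ are even or odd. If $F$ fixes even functions and doubles odd ones, then $\W(Ff,Fg)$ sends each pair of them to a wave packet. This representation is real and faithful, but it is not of the form (I).

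\appendix

\section{Proof of Proposition~\ref{prop:kernel}}\label{app:kernel}

\begin{proof}
\emph{A differential equation.}
If $F=p\,\e^q\in\cP_m$ is nonzero, then $p\nabla F=(\nabla p+p\nabla q)F$. For each $j\in\N$, consider the equation
\begin{equation}\label{eq:ode}
a\,\nabla_zK(\omega,\cdot)=\mathbf b\,K(\omega,\cdot)
\end{equation}
for a polynomial $a$ and a vector of polynomials $\mathbf b$ of degrees at most $j$. Taylor expansion in $z$ turns it into a homogeneous linear system in finitely many unknowns, with coefficients that are entire in $\omega$.

Suppose that for every $j$ some maximal minor of this system is not identically zero. At each point of $\Theta$ one of the systems has a nontrivial solution. So $\Theta$ would be covered by the zero sets of countably many nonzero entire functions. These sets are nowhere dense in $\Theta$, which contradicts Baire's theorem. Hence all maximal minors vanish for some $j$, and Cramer's rule gives a nontrivial solution $a(\omega,z),\mathbf b(\omega,z)$ of \eqref{eq:ode} with coefficients entire in $\omega$. Since $K\ne0$, we have $a\ne0$.

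\medskip\noindent\emph{Continuation of the exponent.}
Choose finitely many points $z_i\in\C^m$ such that linear and quadratic forms are determined by their values at these points, and such that
\[
h(\omega)=\prod_ia_\tp(\omega,z_i)K(\omega,z_i)
\]
is not identically zero. The set $\cO=\{h\ne0\}$ is connected. For $\omega\in\Theta\cap\cO$ write $K(\omega,z)=p(z)\exp(\frac12z^TA(\omega)z+\beta(\omega)^Tz)$. As $t\to\infty$,
\[
\frac{z_i^T\mathbf b(\omega,tz_i)}{a(\omega,tz_i)}=\frac{\d_t\,K(\omega,tz_i)}{K(\omega,tz_i)}=t\,z_i^TA(\omega)z_i+\beta(\omega)^Tz_i+O(1/t).
\]
The Laurent coefficients of the left hand side at infinity are entire functions divided by powers of $h$. Hence $A$ and $\beta$ extend to functions of this type, which are holomorphic on $\cO$.

The function $P=K\exp(-\frac12z^TAz-\beta^Tz)$ is holomorphic on $\cO\times\C^m$, and it is a polynomial in $z$ for $\omega\in\Theta\cap\cO$. By Baire's theorem, its degree is at most some $\delta$ on an open piece of $\Theta$. By the identity principle, $P(\omega,\cdot)$ is a nonzero polynomial of degree at most $\delta$ for all $\omega\in\cO$.

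\medskip\noindent\emph{The quadratic term is constant.}
The bound \eqref{eq:growth} along generic rays gives ${\rm Re}\,z^TA(\omega)z\le|z|^2$. For a symmetric matrix this means $\|A(\omega)\|\le1$. By the theorems of Riemann and Liouville, $A$ is constant, and its value on $\Theta$ satisfies $\|A\|<1$. We apply a metaplectic operator that maps $\exp(\frac12z^TAz)$ to a constant and repeat the construction. We may thus assume $A=0$.

\medskip\noindent\emph{The linear term is affine.}
Evaluating \eqref{eq:growth} at $z=\overline\beta+y$, where $\beta=\beta(\omega)$ and $|y|\le1$, gives
\[
|P(\omega,\overline\beta+y)|\le C(1+|\omega|+|\beta|)^M\e^{(|\omega|^2-|\beta|^2)/2}.
\]
Hence all coefficients of $P(\omega,\cdot)$ are bounded by
\begin{equation}\label{eq:coeff}
C'(1+|\omega|+|\beta|)^{M+\delta}\e^{(|\omega|^2-|\beta|^2)/2}.
\end{equation}
Inserting this into $K(\omega,z_1)=P(\omega,z_1)\e^{\beta^Tz_1}$, we obtain
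\[
\tfrac14|\beta(\omega)|^2\le C''+|\omega|^2-\log|K(\omega,z_1)|,\qquad\omega\in\cO .
\]
Fix $\omega_0\in\cO$ and a complex line through $\omega_0$. On this line $\beta$ is meromorphic. It has no poles, since the right hand side has only logarithmic singularities. The mean of $\log|K(\cdot,z_1)|$ over a circle of radius $r$ about $\omega_0$ is at least its value at $\omega_0$. So the mean of $|\beta|^2$ is $O(r^2)$, and Parseval's identity shows that $\beta$ is affine on the line. The line was arbitrary, and therefore $\beta(\omega)=B\omega+b$.

Applying $D_{-b}$ in the variable $z$ reduces to $b=0$. Then $P=K\e^{-z^TB\omega}$ is entire, and \eqref{eq:coeff} shows $P\in\cE_B$. If $|Bt|>|t|$ for some vector $t$, then by \eqref{eq:EB} the coefficients of $P$ tend to zero on every complex line with direction $t$. This would give $P=0$. Hence $\|B\|\le1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:complex}}\label{app:complex}

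\begin{proof}
Complex wave packets are stable under Gaussian unitaries, conjugation and tensor products. As in Lemma~\ref{lem:normal}, a nonzero polynomial $p$ belongs to $\cC_n$ if and only if $p_\tp$ is a product of powers of independent linear forms and $p=\e^{Q(\d)}p_\tp$, where $\deg Q\le2$ and $Q(0)=0$. This condition is invariant under affine changes of variables. In particular, $p\,E_b\in\cC_n$ is equivalent to $p\in\cC_n$.

We also note that, for $\|A\|<1$, a Gaussian unitary maps $\exp(\frac12z^TAz+\beta^Tz)$ to the exponential of a quadratic polynomial in $(\beta,z)$. The normalisations below therefore do not affect (b).

\medskip\noindent\emph{(a) implies (b).}
By Proposition~\ref{prop:kernel} we may assume \eqref{eq:kernel}. Then $\cT$ maps the polynomials of degree at most $k$ on $\C^{2d}$ into a space of dimension $O(k^{\rank B})$. By faithfulness, $B$ is invertible, and we use $x=B^Tz$ as the variable.

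Let $J(u,w)=(w,u)$ and $\mathbf k=(k,\dots,k)\in\N^{2d}$. For $\theta=(\overline a,a)$, the test function $D_a(z_1\cdots z_d)^k$ gives
\begin{equation}\label{eq:test}
(\d_\omega-J\theta)^{\mathbf k}K\big|_{\omega=\theta}\in\cC_{2d}.
\end{equation}
If $P_\tp(\theta,\cdot)\ne0$, the prefactor has the top part $x^{\mathbf k}P_\tp(\theta,x)$. For $k=1$ it already contains $2d$ independent linear forms, so $P_\tp(\theta,\cdot)$ is a multiple of a monomial. Products of distinct coefficients of $P_\tp$ thus vanish on $\Theta$, and hence everywhere. Therefore $P_\tp=\psi(\omega)x^\alpha$ for one multiindex $\alpha$. The case $k=0$ then shows that $P$ only contains monomials that divide $x^\alpha$.

By descending induction on the degree we can write, for each $\theta$,
\[
K=\sum_{\beta\le\alpha}\d_\omega^{\alpha-\beta}\big(\psi_\beta\,\e^{x^T\omega}\big)
=\sum_{\beta\le\alpha}(\d_\omega-J\theta)^{\alpha-\beta}\big(\psi^\theta_\beta\,\e^{x^T\omega}\big)
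\]
with entire functions $\psi_\beta,\psi_\beta^\theta$ of $\omega$. Here
\[
\psi_0^\theta=\psi_0=\psi,\qquad\psi^\theta_{e_j}=\psi_{e_j}+\alpha_j(J\theta)_j\psi ,
\]
where $e_j$ is the $j$-th unit vector and $\psi_{e_j}=0$ if $\alpha_j=0$. With $y=x-J\theta$, the function in \eqref{eq:test} equals $\e^{\theta^Tx}F_k(\d_y)y^{\mathbf k+\alpha}$, where
\[
F_k(t)=\sum_{\beta\le\alpha}\frac{(\mathbf k+\alpha-\beta)!}{(\mathbf k+\alpha)!}\,t^\beta\,\psi_\beta^\theta(\theta+t).
\]

Let $\psi(\theta)\ne0$. The polynomial $F_k(\d_y)y^{\mathbf k+\alpha}$ determines the Taylor coefficients of $F_k$ up to order $k$. By \eqref{eq:test}, those of $\log F_k$ of orders $3,\dots,k$ vanish. Each Taylor coefficient of positive order of $\log F_k$ is a rational function of $k$. So all coefficients of order at least three vanish identically in $k$, and
\[
F_k(t)=\psi(\theta)\,\e^{Q_k(t)}
\]
holds for all but finitely many $k\in\C$, where $Q_k$ has degree at most two in $t$ and is rational in $k$. For fixed $t$ the left hand side is rational in $k$ as well. The exponential of a nonconstant rational function is not rational, so $F_k(t)$ does not depend on $k$.

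Letting $k\to\infty$ gives $F_k(t)=\psi(\theta+t)$. Hence $\psi$ is the exponential of a polynomial of degree at most two. The term of order $1/k$ must vanish, which with $\omega=\theta+t$ reads
\[
\sum_jt_j\Big(\psi_{e_j}(\omega)+\alpha_j(J\omega-Jt)_j\,\psi(\omega)\Big)=0 .
\]
By the identity principle in $\theta$, this holds for all $\omega$ and $t$. Its quadratic part in $t$ at $t=(1,\dots,1)$ gives $|\alpha|=0$. Thus
\begin{equation}\label{eq:gauss}
K=c\,\exp\big(\tfrac12\omega^TC\omega+\lambda^T\omega+z^TB\omega\big),\qquad C=C^T .
\end{equation}

\medskip\noindent\emph{(b) implies (c).}
Let the quadratic part of $\log K$ be $\frac12\omega^TC\omega+z^TB\omega+\frac12z^TAz$. The dimension count above shows that $B$ is invertible. By \eqref{eq:growth},
\[
\mathbb M=\begin{pmatrix}C&B^T\\B&A\end{pmatrix}
\]
is a contraction. Hence $\|A\|<1$, and after applying a Gaussian unitary we may assume \eqref{eq:gauss}.

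Let $X=\alpha^Tz+\beta^T\d+c_0$ be an affine operator on $\C^{2d}$, where now $\alpha,\beta\in\C^{2d}$. The kernel of $\cT X$ is $(\alpha^T\d_\omega+\beta^T\omega+c_0)K$. Therefore $\cT X=X'\cT$ for a unique affine operator $X'$, namely
\[
X'=(B\alpha)^Tz+\chi^T\d+c_0+\lambda^T\alpha,\qquad B^T\chi=C\alpha+\beta .
\]
The linear map $X\mapsto X'$ preserves commutators, since $\cT\ne0$. Put $h(X)=[X,X^*]=|\beta|^2-|\alpha|^2$. From $\mathbb M(\alpha,-\chi)=(-\beta,B\alpha)$ we obtain
\begin{equation}\label{eq:positive}
h(X')=|\chi|^2-|B\alpha|^2\ge h(X),
\end{equation}
which is the familiar positivity of the oscillator semigroup \cite{Ho95}.

A nonzero tempered distribution on $\R^{2d}$ is a Gaussian exactly when it is annihilated by a $2d$-dimensional space of commuting affine operators on which $h$ is positive definite. Indeed, a Gaussian unitary transforms such a space into the span of the $\d_j$. By \eqref{eq:positive} and faithfulness, $\cT$ maps Gaussians to Gaussians. Now
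\[
\cT X_1^{k_1}\cdots X_{2d}^{k_{2d}}\phi_0=(X_1')^{k_1}\cdots(X_{2d}')^{k_{2d}}\cT\phi_0 ,
\]
and $\cT$ preserves linear independence. So $\cT\cC_{2d}\subset\cC_{2d}$, which gives (c). Clearly, (c) implies (a).

\medskip\noindent\emph{The second part.}
Multiples of Gaussian unitaries have the stated properties by \eqref{eq:cov}. For the converse we may assume \eqref{eq:gauss}, by the first part. The test function $\phi=(z_1\cdots z_d)^2$ gives
\[
\cR(\phi,\phi)=c\,\exp\big(\tfrac12\d_x^TC\d_x+\lambda^T\d_x\big)(x_1\cdots x_{2d})^2,\qquad x=B^Tz .
\]
Comparison with Lemma~\ref{lem:normal} yields $\lambda=0$ and $C=B^TNB$ with $\|N\|<1$. For $X=\alpha^Tz$ we then have $\chi=NB\alpha$, and so $h(X')\le0$.

The same argument applies to $\cR(\widehat Sf,\widehat Sg)$ for every metaplectic operator $\widehat S$ on $L^2(\R^d)$, and $h$ is invariant under conjugation by Gaussian unitaries. Every linear operator $X$ that acts on only one of the two factors and has $h(X)<0$ is metaplectically conjugate, within this factor, to an operator $\alpha^Tz$. Hence $h(X')\le0$ for all these $X$.

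Each position or momentum operator is a limit of such operators and has $h(X)=0$. The Hermitian form $h(X')-h(X)$, which is positive semidefinite by \eqref{eq:positive}, therefore vanishes on a basis of the linear operators. So it vanishes identically. Taking $\alpha=0$ gives $|\chi|=|B^T\chi|$ for all $\chi$, that is, $B$ is unitary. Then $\|\mathbb M\|\le1$ forces $C=0$. Thus $K=c\,\e^{z^TB\omega}$, and $\cT$ is a multiple of a unitary change of the Bargmann variable.
\end{proof}

\end{document}
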